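# Planar Two-Center with $k$ Outliers in $\tilde O(\min\{nk^2,n^2\})$ Time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a set of $n$ points in the plane and let $k\ge 1$. An *$r$-solution* is a pair of closed disks of radius $r$ whose union misses at most $k$ points of $P$. The *$(2,k)$-center problem* asks for an $r$-solution of minimum radius $r^*$.

**Previous results.** Agarwal and Phillips [1] solve the problem in $O(nk^7\log^3 n)$ expected time, or deterministically in $O(k^7n^{1+\delta})$ time for any $\delta>0$. To my knowledge these are still the best bounds near-linear in $n$. Without outliers, work starting from Sharir [14] and Eppstein [11] culminated in the optimal $O(n\log n)$ algorithm of Cho, Oh, Wang and Xue [7].

For large $k$, the relevant result is that of de Berg, Cabello and Har-Peled [2]. They place two disks of a *given* radius covering the most points in $O(n^3\log n)$ time. The output-sensitive version in [12] has the same worst case.

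**Theorem.** The $(2,k)$-center problem can be solved

- **(a)** by a Las Vegas algorithm in $O(nk^2\log n+nk\log^2 n)$ expected time;
- **(b)** deterministically in $O(nk^2\log^{O(1)}n)$ time;
- **(c)** deterministically in $O(n^2\log^2 n)$ time, for every $k$.

Moreover, two disks of a given radius covering the most points can be found deterministically in $O(n^2\log n)$ time.

Part (a) improves the randomized bound of [1] by a factor $\Omega(k^5\log n)$ for every $k\ge1$. Part (b) saves $k^5$ in the deterministic bound and replaces $n^\delta$ by a polylogarithm. The last statement improves [2] by a factor $n$. I do not claim that these bounds are optimal.

**Method.** The split into separated and overlapping disks, and the use of angular partitions, come from [14, 11, 1]. There are three main new steps.

1. For overlapping disks, we rotate a disk about a suitable boundary point. The number of outliers then becomes the rank function of a scheduling matroid, so only $O(k)$ points matter for each boundary point.
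2. For separated disks, we confine *both* centers to $O(k)$ curves. Each pair of curves is a depth problem for rectangles.
3. For large $k$, we evaluate all partitions by lines at once, coarsening a weighted circle arrangement along a hierarchical cutting.

## 2. Conventions and tools

We use the real RAM with constant-degree algebraic operations, and assume $k\le n-3$, since otherwise $r^*=0$. Write $D(c)$ for the closed disk of radius $r$ about $c$. Unless stated otherwise, disks have radius $r$.

A radius is *critical* if it is half the distance between two points of $P$, or the circumradius of three. Smallest enclosing disks of two or more points have critical radii, so $r^*$ is critical.

Our fixed-radius procedures branch on $r$ only through *comparisons*, that is, sign tests of constant-degree algebraic functions. They can therefore be run at $r\pm\varepsilon$ for infinitesimal $\varepsilon>0$. It suffices to compute $r^*$: given an $(r^*+\varepsilon)$-solution, the smallest enclosing disks of its two covered sets have radius at most $r^*$.

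We use four known results.

**(T1) Hierarchical cuttings [6].** Given $n$ lines, one can compute in $O(n^2)$ time $O(\log n)$ nested subdivisions of the plane into possibly unbounded triangles, with the lines crossing the interior of each cell. For a constant $b>1$, level $i$ has $O(b^{2i})$ cells, each crossed by at most $n/b^i$ lines and having $O(1)$ children. Level $0$ is the whole plane. No line crosses a cell of the last level.

**(T2) Parametric search [9, 15].** Suppose an oracle compares any number with an unknown $\xi$. With $O(\log N)$ oracle calls and $O(N\log N)$ further time, one can simulate at $\xi-\varepsilon$ either a sort of $N$ items, or $N$ independent searches of $O(\log N)$ comparisons each. A single batch of $N$ independent comparisons also needs $O(\log N)$ calls.

The simulation returns an interval $(\xi_1,\xi_2]\ni\xi$ in whose interior all simulated outcomes are constant. If those outcomes determine on which side of $\xi$ the parameter lies, then $\xi=\xi_2$.

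**(T3) One disk with outliers [13].** Let $\omega_t(X)$ be the least radius of a disk missing at most $t$ points of $X\subseteq P$. It can be computed in $O(n\log n+t^3n^\delta)$ time for any $\delta>0$. The underlying enumeration of bases reduces it to $O((t+1)^3)$ smallest-enclosing-disk computations, each on $X$ with $O(t)$ specified points removed. Degeneracies are handled by symbolic perturbation.

**(T4) Clarkson's algorithm [8, 16].** An LP-type problem of constant dimension with $m$ constraints is solved in $O(\log m)$ expected rounds. Each round solves a subproblem with $O(1)$ constraints and makes $m$ violation tests.

We also need a standard fact about congruent circles. Let
$$g_u(y)=u_x+\sqrt{r^2-(y-u_y)^2}$$
describe the right semicircle of $\partial D(u)$. For nonempty $R\subseteq P$, let $\Gamma_R$ be the curve $x=\min_{u\in R}g_u(y)$, over the common domain of these functions. Let $K(R)=\bigcap_{u\in R}D(u)$, the set of centers of disks containing $R$.

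**Lemma 1.** $\Gamma_R$ and $K(R)$ can be built in $O(|R|\log n)$ time by divide and conquer with linear-time merges. For any $p$, each of $D(p)\cap\Gamma_R$, $D(p)\cap\partial K(R)$ and $\partial D(p)\cap K(R)$ consists of $O(1)$ connected pieces, which can be found in $O(\log n)$ time.

*Proof.* The derivative of $g_u-g_v$ has the sign of $u_y-v_y$. Hence each $u$ contributes at most one arc to $\Gamma_R$, and going upward the arcs appear in decreasing order of $u_y$. Two envelopes therefore merge in linear time.

It also follows that $\min_u g_u-g_p$ is first nondecreasing and then nonincreasing. The difference between $\min_u g_u$ and the left semicircle of $p$ is concave. The sign patterns of both differences have $O(1)$ pieces and are found by binary search. Finally, $K(R)$ is the region between $\Gamma_R$ and the analogous envelope of left semicircles. ∎

## 3. The near-quadratic algorithm

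We first maximize coverage for a fixed $r$. Replacing $r$ by $r+\varepsilon$ does not change which sets fit in a disk, so assume $r$ is not critical. Then no two circles $\partial D(p)$ are tangent and no three are concurrent. Every set that fits in a disk fits in one whose center lies on none of these circles.

**Reduction to lines.** For $X\subseteq P$ put $M(X)=\max_c|X\cap D(c)|$. The maximum coverage equals
$$\max_\ell\ \bigl(M(P\text{ above }\ell)+M(P\text{ below }\ell)\bigr),\tag{1}$$
where $\ell$ ranges over nonvertical lines avoiding $P$. Indeed, no term counts a point twice. Conversely, each point covered by two congruent disks is covered by the one with the nearer center, so a small perturbation of the bisector attains the optimum. If the centers coincide, any line does.

**The recursion.** Dualize $P$ to lines and apply (T1). For a cell $\Delta$, let $X_\Delta$ be the set of points whose dual lines cross $\Delta$. The remaining points form sets $P^+_\Delta$ and $P^-_\Delta$, lying respectively above and below all lines represented by the interior of $\Delta$.

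Let $H_\Delta$ be the face-adjacency graph of the arrangement of the circles $\partial D(p)$, $p\in X_\Delta$. Each edge records which circle it crosses and which side is the inside. This graph has size $O(|X_\Delta|^2+1)$. For each face $\phi$ we store
$$w_\Delta^\pm(\phi)=\max_{c\in\phi}|P_\Delta^\pm\cap D(c)|,$$
where $c$ avoids all $n$ circles. At the root all weights are zero, and the graph is built by a sweep in $O(n^2\log n)$ time.

Let $\Delta'$ be a child of $\Delta$. Then $P^\pm_{\Delta'}$ is the disjoint union of $P^\pm_\Delta$ and a set $Y^\pm\subseteq X_\Delta$. The number $|Y^\pm\cap D(c)|$ has a constant value $y^\pm(\phi)$ on each face $\phi$ of $H_\Delta$. One traversal from the unbounded face computes all these values.

To obtain $H_{\Delta'}$, contract the edges labeled by $X_\Delta\setminus X_{\Delta'}$ and remove duplicate edges by bucket sorting. Then
$$w^\pm_{\Delta'}(\phi')=\max_{\phi\subseteq\phi'}\bigl(w^\pm_\Delta(\phi)+y^\pm(\phi)\bigr).$$
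Simplifying an instance before recursing in this way is in the spirit of Chan [5].

Each child takes $O(|X_\Delta|^2+1)$ time, so each level takes $O(n^2)$ time. A leaf has a single face, with weights $M(P^+_\Delta)$ and $M(P^-_\Delta)$. Every partition in (1) is induced by an open set of lines and thus occurs at a leaf. Hence we evaluate (1), with witness centers, in $O(n^2\log n)$ time.

**Proof of (c).** Use this algorithm as the oracle in (T2). Determine which circles $\partial D(p)$ intersect, and sort the intersection points along each circle. Every nonempty set that fits in a disk fits in one centered on one of these circles. So the sorted orders, with each point labeled as an entry into or exit from its disk, determine whether an $r$-solution exists. Thus $O(\log n)$ oracle calls find $r^*$. ∎

If $k^2>n\log n$, then (c) implies (a) and (b). **From now on, $k^2\le n\log n$ and $n$ is large.** In particular, $k<n/4$.

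## 4. Two kinds of solutions

We first compute $r_0$ with $r^*\le r_0\le2r^*$, adapting Gonzalez's farthest-point method [17]. Try any $k+1$ points $z\in P$, and for each try the $k+1$ points $z'$ farthest from $z$. For each pair, select the $(k+1)$st largest distance from a point of $P$ to $\{z,z'\}$. Let $r_0$ be the least value found. This takes $O(nk^2)$ time, and $r_0\ge r^*$.

For the upper bound, some tried $z$ is covered by an optimal solution, and some tried $z'$ is a covered point farthest from $z$. Either $|zz'|\le2r^*$, or $z$ and $z'$ lie in different optimal disks. In both cases every covered point is within $2r^*$ of $\{z,z'\}$.

Put $\eta=r_0/50$. Let $G$ consist of the $O(1)$ numbers $z+i\eta$, where $i$ is an integer with $|i|\le150$ and $z$ is one of the three quartiles of the $x$- or $y$-coordinates.

**Lemma 2.** Let $r_0/2-\varepsilon\le r\le r_0+\varepsilon$. Every $r$-solution $D(c),D(c')$ is of at least one of two kinds.

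- *Separated:* after possibly exchanging the axes or the disks, there are $\sigma,\sigma'\in G$ with $c_x\le\sigma$, $c'_x\ge\sigma'$ and $\sigma'-\sigma>r$.
- *Anchored:* some *anchor* $o\in G\times G$ is within $0.9r$ of both centers.

*Proof.* One disk covers more than $3n/8$ points. Each coordinate of its center is therefore within $r$ of a quartile.

Suppose the centers differ by at least $1.2r$ in some coordinate, say $c'_x-c_x\ge1.2r$. If the disk above is $D(c)$, choose $\sigma\in[c_x,c_x+\eta)$ and $\sigma'\in(\sigma+r,\sigma+r+\eta]$ from $G$. The other case is symmetric.

Otherwise the midpoint of $cc'$ is within $0.85r$ of both centers. Each of its coordinates is within $1.6r$ of a quartile, so it is within $\eta<0.05r$ of a point of $G\times G$. ∎

## 5. Separated solutions at a fixed radius

Fix the axis and $\sigma,\sigma'$ with $\sigma'-\sigma>r$. Put $U=\{p\in P:p_x\le\sigma\}$ and $U'=\{p\in P:p_x\ge\sigma'\}$.

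Given a solution separated by $\sigma,\sigma'$, slide $c$ to the right until $c_x=\sigma$ or a point $u$ is about to leave $D(c)$. In the latter case $u_x\le c_x\le\sigma$, so $u\in U$. The disk $D(c')$ contains no point of $U$. We may therefore assume:

> **(N)** Either $c_x=\sigma$, or $c$ lies on the right semicircle of some $u\in U$ and $D(c)$ misses at most $k$ points of $U$. The mirror statement holds for $c'$, $\sigma'$ and $U'$.

The next lemma is a version of the known concave-chain cover of the first $k$ levels [10, 4, 1]. We give a construction that tolerates degeneracies and parallelizes.

**Lemma 3.** In $O(nk^2\log n)$ time one can find at most $k+1$ sets $R_i\subseteq U$ with the following property. If $c$ lies on the right semicircle of a point of $U$, and $D(c)$ misses at most $k$ points of $U$, then $c$ lies on some $\Gamma_{R_i}$.

*Proof.* If $|U|\le k+1$, use singletons. Otherwise, at height $y$, give $u$ the key $(0,g_u(y))$ if $|y-u_y|\le r$, and the key $(r-|y-u_y|,u_x)$ if not. Order $U$ lexicographically by key, breaking ties by index.

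Points of equal height never change order. If $u_y<v_y$, then once $u$ precedes $v$, it does so at all greater heights. Indeed, $v$ comes first below the common domain of $g_u$ and $g_v$, the difference $g_u-g_v$ decreases on that domain, and $u$ comes first above it. If the common domain is empty, the order switches at $(u_y+v_y)/2$.

We compute the sorted list $L(y)$ of the first $k+1$ points, as a piecewise constant function of $y$. Breakpoints are treated as separate one-point intervals. Split the current $m$ points into a lower and an upper half, and recurse.

By the previous observation, the statement "the $i$th point of the lower half precedes the $j$th point of the upper half" is monotone in $y$. For all $i,j\le k+1$, find its switching height by binary search among the breakpoints of the halves. The list $L$ can change only at these heights and at the old breakpoints.

The number of breakpoints thus satisfies $N(m)\le2N(m/2)+\min(m,k+1)^2$, which gives $N(m)=O(mk)$. Merging the two lists costs $O(k)$ per interval. The total time is $O(nk^2\log n)$.

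Now sweep upward, keeping the members of $L(y)$ in $k+1$ slots. Each entering point takes the slot of a leaving point. Let $R_i$ be the set of all points that ever occupy slot $i$. When $u$ replaces $v$, this pair makes its only change of order. By transitivity, the current occupant of slot $i$ always precedes the rest of $R_i$. In particular, if its key is $(0,x)$, then $(x,y)\in\Gamma_{R_i}$.

Finally, let $c=(x,y)$ be as in the statement. Points with key less than $(0,x)$ are missed by $D(c)$, so there are at most $k$ of them. Some point has key exactly $(0,x)$. Hence a point with this key occupies a slot. ∎

Call a curve of the form $\Gamma_R$, its mirror analogue, $\partial K(R)$, or a vertical line a *track*.

**Lemma 4.** Given two tracks, one can decide in $O(n\log n)$ time whether some $r$-solution has one center on each.

*Proof.* Parametrize each track by an interval. By Lemma 1, the centers on a track whose disks miss a given point $p$ form $O(1)$ intervals. The pairs of centers that both miss $p$ therefore form $O(1)$ disjoint rectangles in the parameter plane. We need a point lying in at most $k$ of the $O(n)$ rectangles. Sort the endpoints and sweep with a segment tree supporting range addition and global minimum. Endpoints and the gaps between them count as separate positions. ∎

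By (N) and Lemma 3, $k+2$ tracks per center suffice. Trying all pairs of tracks, for all $O(1)$ choices of the axis, $\sigma$ and $\sigma'$, takes $O(nk^2\log n)$ time. This finds an $r$-solution whenever a separated one exists.

## 6. Anchored solutions at a fixed radius

Fix an anchor $o$. Using the slack in Lemma 2, perturb it symbolically so that $o\notin P$ and no ray from $o$ contains two points of $P$. Number the points $p_1,\dots,p_n$ counterclockwise about $o$, with indices modulo $n$.

For a cyclic interval $J$ of points, let $f(J)$ be the least number of points of $J$ missed by a disk containing $o$.

If two distinct disks have $o$ in their interiors, the rays from $o$ through their two boundary crossings cut the plane into two wedges. Within each wedge, one disk contains the other. Thus an anchored solution yields an interval $J$ and a number $t\in\{0,\dots,k\}$ with
$$f(J)\le t,\qquad f(P\setminus J)\le k-t.\tag{2}$$
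The same holds trivially for equal disks. Conversely, (2) yields an $r$-solution.

Let $T(s,t)$ be the largest $\ell\le n$ such that $f(\{p_s,\dots,p_{s+\ell-1}\})\le t$.

**Proposition 5.** For any $r>0$, all values $T(s,t)$ with $1\le s\le n$ and $0\le t\le k$ can be computed in $O(nk^2+nk\log^2n)$ time.

The proof occupies Sections 6.1–6.3.

### 6.1 Pivots

For a *pivot* $a\in P$ with $|ao|<2r$, put $D_a(\alpha)=D(a+r(\cos\alpha,\sin\alpha))$. For any point other than $a$, the angles at which this disk contains it form a closed arc of length less than $\pi$, possibly empty.

Let $I$ be this arc for $o$, viewed as a real interval. For $q\in P$, the set
$$I_q=\{\alpha\in I:q\in D_a(\alpha)\}$$
is a closed interval or is empty. We use the convention $\min\emptyset=+\infty$.

At an angle $\alpha\in I$, call $q$ *expired* if $I_q\ne\emptyset$ and $\max I_q<\alpha$. Call $q$ *pending* if $\min I_q>\alpha$. The points missed by $D_a(\alpha)$ are exactly the expired and the pending ones, and no point is both.

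**Lemma 6.** Let $J$ be a cyclic interval, and let $Q\subseteq J$ fit in a disk together with $o$. Then one of the following holds.

1. Some disk containing $Q$ has $o$ on its boundary.
2. There are a pivot $a\in Q$ and an angle $\alpha\in I$ such that $Q\subseteq D_a(\alpha)$, and every point of $P$ expired at $\alpha$ belongs to $J$.

*Proof.* Suppose the first alternative fails. Then $Q\neq\emptyset$, and the convex set $K(Q)$ meets $D(o)$ but not its boundary. So every disk containing $Q$ has $o$ in its interior.

Let $J$ start at $p_s$. Take a ray from $o$ strictly between $p_{s-1}$ and $p_s$. Among the disks containing $Q$, choose $D$ whose intersection with this ray is shortest. Let $x\notin P$ be the point where the ray leaves $D$.

We claim that $x$ lies in no open arc of $\partial D$ that avoids $Q$ and has angle greater than $\pi$. Otherwise some closed semicircle avoids $Q$ and has $x$ in its relative interior. Translate $D$ slightly away from the midpoint of that semicircle. It still contains $Q$ and $o$, but no longer contains $x$. This contradicts the choice of $D$.

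Hence there are $b,a\in Q\cap\partial D$ such that the counterclockwise arc from $b$ to $a$ contains $x$ and has angle at most $\pi$. Let $H$ be the open semicircle running counterclockwise from $a$. It lies in the arc from $a$ to $b$ that avoids $x$. Now $J$ is a prefix of the angular order starting at our ray, and $J$ contains $b$. So every point of $P$ on a ray from $o$ through $H$ belongs to $J$.

Write $D=D_a(\alpha)$, and let $q$ be expired at $\alpha$. Then $o,q\in D'=D_a(\alpha')$ for some $\alpha'$ with $0<\alpha-\alpha'<\pi$.

The set $\partial D\cap\operatorname{int}D'$ is an open arc of angle less than $\pi$ with $a$ as an endpoint. It runs counterclockwise from $a$: moving that way at unit speed, the squared distance to the center of $D'$ has initial derivative $-2r\sin(\alpha-\alpha')<0$. Thus this arc lies in $H$.

Since $o\in\operatorname{int}D$ and $q\notin D$, the open segment $oq$ crosses $\partial D$. The crossing point lies in $\operatorname{int}D'$ by strict convexity, and hence in $H$. Therefore $q\in J$. ∎

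### 6.2 Processing one pivot

A *certificate* is a pair $(J,t)$ with $f(J)\le t\le k$. Each pivot will produce $O(k^2)$ certificates.

Build a balanced binary tree on $p_1,\dots,p_n$, identifying each node $v$ with its set of points. Compute all regions $K(v)$, once, in $O(n\log n)$ time. For a fixed pivot $a$, a *query* at $v$ returns $I_v=\bigcap_{q\in v}I_q$. By Lemma 1, applied to $\partial D(a)\cap K(v)$, it takes $O(\log n)$ time.

Call $v$ *bad* if $I_v=\emptyset$, and *good* otherwise. Children of good nodes are good. For a good node,
$$\min I_v=\max_{q\in v}\min I_q,\qquad \max I_v=\min_{q\in v}\max I_q.\tag{3}$$
The inclusion-minimal bad nodes are pairwise disjoint. Every $D_a(\alpha)$ with $\alpha\in I$ misses a point in each of them.

**Step 1: restrict the range.** List $P\setminus\{a\}$ counterclockwise from $a$. Let $F$ be the shortest prefix containing $k+1$ minimal bad nodes, or the whole list if there is no such prefix. Define $B$ in the same way, clockwise. The lists $F$ and $B$ may overlap.

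If $J\ni a$ and some $D_a(\alpha)$ with $\alpha\in I$ misses at most $k$ points of $J$, then $J$ is the disjoint union of $\{a\}$, a prefix of $F$ and a prefix of $B$.

To find $F$, write the full list as a concatenation of $O(\log n)$ nodes. Repeatedly keep only the first $k+1$ bad nodes, and replace each nonminimal one by its bad children. Every bad node contains a minimal one, so this *pruned descent* is correct. It uses $O(\log n)$ rounds and $O(k\log n)$ queries.

Next write $F$ as a concatenation of $O(\log n)$ nodes, and split bad internal nodes until none remain. Each split node is, or is an ancestor of, one of the at most $k+1$ minimal bad nodes in $F$. We obtain $O(k\log n)$ *pieces*, each a good node or a bad leaf. Do the same for $B$.

**Step 2: find the first expirations.** Let $\alpha_0\le\dots\le\alpha_k$ be the $k+1$ smallest values $\max I_q$, over distinct points $q\in F\cup B$ with $I_q\ne\emptyset$. If there are too few such points, pad with $\max I$.

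By (3), another pruned descent finds them. Start from the good pieces of $F$, keep the $k+1$ nodes with smallest $\max I_v$, replace the internal ones by their children, and repeat. Do the same for $B$, and merge the results without repeating a point. This takes $O(k\log n)$ queries.

Define the *deadline* of $q\in F\cup B$ by
$$d(q)=|\{e\in\{0,\dots,k\}:\alpha_e<\min I_q\}|.$$
Thus $q$ is pending at $\alpha_e$ exactly when $d(q)>e$. For a multiset $X$ of points of $F\cup B$, put
$$\operatorname{rk}(X)=\min_{0\le e\le k+1}\bigl(e+|\{q\in X:d(q)>e\}|\bigr).\tag{4}$$

**Lemma 7.**

1. If $\operatorname{rk}(X)\le k$, some disk containing $a$ and $o$ misses at most $\operatorname{rk}(X)$ points of $X$.
2. Let $J\ni a$ be a cyclic interval and let $\alpha\in I$. If $D_a(\alpha)$ misses $t\le k$ points of $J$, and all points expired at $\alpha$ lie in $J$, then $\operatorname{rk}(J\setminus\{a\})\le t$.

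*Proof.* For the first part, take a minimizing $e$, which is at most $k$. At $\alpha_e$, at most $e$ points of $F\cup B$ are expired. The second term in (4) counts the pending points of $X$.

For the second part, let $e$ be the number of points expired at $\alpha$. They all lie in $J$, so $e\le t$, and exactly $t-e$ points of $J$ are pending at $\alpha$. By definition $\alpha_e\ge\alpha$, so at most $t-e$ points of $J$ are pending at $\alpha_e$. The term of (4) indexed by $e$ is therefore at most $t$. ∎

By the deficiency form of Hall's theorem, (4) is the maximum number of elements of $X$ that can be assigned distinct slots in $\{1,\dots,k+1\}$, each no later than its deadline. It is thus the rank function of the classical matroid for scheduling unit jobs. A set is independent exactly when, for every $e\ge 0$, it has at most $e$ elements of deadline at most $e$. A point occurring in both $F$ and $B$ is treated as two elements.

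**Step 3: keep $O(k)$ points.** Mark each point of $F$ that increases the rank of the prefix preceding it. Call the marked points $u_1,\dots,u_x$, where $x\le k+1$. The marked points of any prefix form a basis of that prefix.

To find them, let $e^*$ be the largest minimizer in (4) for the points marked so far. Adding $q$ increases exactly the terms with $e<d(q)$. So it increases the rank if and only if $d(q)>e^*$. If $e^*=k+1$, we stop. Otherwise the next marked point is the next $q$ with $\min I_q>\alpha_{e^*}$.

By (3), a piece or a descendant of a piece contains such a point exactly when $\min I_v>\alpha_{e^*}$. Traverse the pieces in order, entering a node only if it passes this test. Every descent ends at a newly marked point. We therefore use $O(k\log n)$ queries, plus $O(k)$ time per mark to compute its deadline and update $e^*$.

Mark $v_1,\dots,v_y$ in $B$ in the same way, starting again from the empty set.

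**Step 4: tabulate the ranks.** We compute
$$t_{ij}=\operatorname{rk}(\{u_1,\dots,u_i,v_1,\dots,v_j\})\qquad(0\le i\le x,\ 0\le j\le y)$$
in $O(k^2)$ time. For increasing $i$, maintain the greedy basis for the order $u_1,\dots,u_i,v_1,\dots,v_y$. Initially it consists of all the $v_j$.

Add $u_{i+1}$. If the result is dependent, let $e$ be least such that more than $e$ of its elements have deadline at most $e$. These elements form its unique circuit, since they are exactly the elements whose removal restores independence. The circuit contains some $v_j$, because the $u$'s are independent. Delete the last such $v_j$. This is the usual exchange step for a minimum-weight basis, and it takes $O(k)$ time.

The value $t_{ij}$ is $i$ plus the number of elements of $\{v_1,\dots,v_j\}$ in the basis at stage $i$.

Let $J_{ij}$ consist of $a$, the part of $F$ before $u_{i+1}$, and the part of $B$ before $v_{j+1}$. Use all of $F$ if $i=x$, and all of $B$ if $j=y$. Marked points span their prefixes, so the two parts together have rank $t_{ij}$. Whenever $t_{ij}\le k$, output $(J_{ij},t_{ij})$. By Lemma 7(1), it is a certificate.

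The time per pivot is $O(k^2+k\log^2n)$.

### 6.3 Completing the table

Disks with $o$ on the boundary form a one-parameter family, in which each point is covered on an arc of parameters. For each $t\le k$, slide a window around $p_1,\dots,p_n$, maintaining the maximum depth of its arcs in a segment tree. This gives, for every $s$, the longest interval starting at $p_s$ of which such a disk misses at most $t$ points. Output these certificates too. The time is $O(nk\log n)$.

Now let $J$ be any interval with $f(J)\le k$. Apply Lemma 6 to the points of $J$ covered by a disk attaining $f(J)$. In the first alternative, the sliding window outputs an extension of $J$ with value at most $f(J)$. In the second, Lemma 7(2) shows that pivot $a$ does: take $i$ and $j$ to be the numbers of marked points in the two prefixes that make up $J\setminus\{a\}$.

It remains to collect the certificates. Record the longest one for each start $s$ and value $t$, allowing lengths above $n$ when the two prefixes overlap. Propagate the inequalities
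$$T(s+1,t)\ge T(s,t)-1,\qquad T(s,t+1)\ge T(s,t),$$
going twice around the cycle, and then cap all lengths at $n$. The propagation takes $O(nk)$ time and gives the exact table. This proves Proposition 5. ∎

For fixed $s$ and $t$, the lengths of the intervals $J$ starting at $p_s$ that satisfy (2) form a range of integers. All these ranges can be read from $T$ by binary search in $O(nk\log n)$ time. Together with Lemma 2 and Section 5, this gives the decision procedure.

**Corollary 8.** For $r$ in the range of Lemma 2, one can find an $r$-solution, or report that none exists, deterministically in $O(nk^2\log n+nk\log^2n)$ time.

## 7. Randomized optimization: proof of (a)

We maintain an upper bound $\hat r\ge r^*$, initially $r_0$.

### 7.1 The anchored case

For each anchor, we search at random among partitions, as in [11]. There are $O(n^2k)$ pairs $(J,t)$, where $J$ is specified by its start and length. The *value* of a pair is the least radius at which (2) holds. A pair is *live* if its value is less than $\hat r$.

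In one round, compute the table at $\hat r-\varepsilon$. It describes the live pairs as $O(nk)$ ranges, so we can sample them uniformly. If there are none, stop. Otherwise draw $m$ independent samples. For each, compute
$$\max\{\omega_t(J),\ \omega_{k-t}(P\setminus J)\},\tag{5}$$
and replace $\hat r$ by the least result.

The number (5) is at least $r^*$ and at most the value of the pair. A pair therefore stays live only if its value is below those of all the samples. So the expected number of live pairs shrinks by a factor of at least $m+1$ per round, and the expected number of rounds is $O(1+\log n/\log(m+1))$. On termination, $\hat r=r^*$ if some optimal solution has this anchor.

**If $k\ge\log^2n$,** take $m=1$ and use (T3) with $\delta=1/4$. Since $k^2\le n\log n$, a round costs $O(nk^2)$. The expected total is $O(nk^2\log n)$.

**If $k<\log^2n$,** take $m=\lceil n^{1/4}\rceil$, so that the expected number of rounds is $O(1)$. To evaluate (5) quickly, divide the angular order into blocks of about $\sqrt n$ points. In $O(n\log n)$ total time, build a farthest-point Voronoi diagram with point location for each block.

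A cyclic interval with $O(k)$ points removed is a union of $O(\sqrt n)$ whole blocks and $O(k)$ partial blocks. Finding its smallest enclosing disk is an LP-type problem of dimension at most three whose constraints are these blocks. A violation test costs $O(\log n)$ for a whole block and $O(\sqrt n)$ for a partial one. A subproblem on $O(1)$ blocks costs $O(\sqrt n)$.

By (T4) and (T3), evaluating (5) takes $O(\sqrt n\log^{O(1)}n)$ expected time. All samples of a round thus cost $o(n)$, and the expected total is $O(nk^2+nk\log^2n)$.

### 7.2 The separated case

Here we use random tracks whose defining sets do not depend on $r$. A *trial* does the following for each axis and each pair $\sigma<\sigma'$ in $G$.

Draw $k+1$ independent subsets $R\subseteq U$, each containing every point independently with probability $1/(k+1)$. The left tracks are the line $x=\sigma$ and the curves $\partial K(R)$ for the nonempty sets $R$. Choose right tracks independently in the same way, using $\sigma'$ and $U'$.

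The *value* of a pair of tracks is the infimum of the radii at which Lemma 4 answers yes. It is at least $r^*$. The answer is monotone in $r$. Indeed, $c\in\partial K(R)$ means that $D(c)$ contains $R$ and has a point $u\in R$ on its boundary. Enlarging the disk by a homothety about $u$ preserves this property and loses no point. On a line track, we simply keep the center.

**A trial succeeds with constant probability.** Suppose a separated optimal solution exists, and take one satisfying (N). If $c_x=\sigma$, then $c$ is on a track. Otherwise $c\in\partial K(R)$ whenever $R$ contains the point $u$ of (N) and none of the at most $k$ points of $U$ missed by $D(c)$. For one subset, this has probability at least
$$\frac1{k+1}\Bigl(1-\frac1{k+1}\Bigr)^k\ge\frac1{\mathrm e(k+1)}.$$
The same holds for $c'$. So some pair of tracks has value $r^*$ with probability at least $(1-\mathrm e^{-1/\mathrm e})^2>0.09$.

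**One value takes $O(n\log^2n)$ time.** We use (T2) with Lemma 4 as the oracle, following [11, 1]. The vertices of $\partial K(R)$ lie on edges of the farthest-point Voronoi diagram of $R$. Its cyclic sequence of arcs changes only at the smallest enclosing radius of $R$ and at the $O(n)$ radii of the vertices of that diagram. A binary search over these radii fixes the sequence.

Next simulate the independent searches of Lemma 1 for all $p\in P$, and sort the resulting endpoints along the two tracks. These outcomes determine the answer of Lemma 4. Hence $O(\log n)$ oracle calls find the value.

**Few values are needed.** As in [3], process the $O(k^2)$ pairs in random order. Test each at $\hat r-\varepsilon$ by Lemma 4. Only if the answer is yes do we compute its value and lower $\hat r$. The $i$th pair causes this with probability at most $1/i$. A trial therefore takes expected time
$$O\bigl(nk^2\log n+n\log^2n\,\log(k+1)\bigr).$$

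### 7.3 The whole algorithm

Run Section 7.1 for all $O(1)$ anchors. Then repeatedly perform a trial and apply Corollary 8 at $\hat r-\varepsilon$, stopping when there is no solution at that radius.

Since $\hat r\ge r^*$ throughout, we stop exactly when $\hat r=r^*$. By Lemma 2, an optimal solution is anchored or separated. In the first case, $\hat r=r^*$ before the first trial. In the second, the expected number of trials is $O(1)$. The expected total time is $O(nk^2\log n+nk\log^2n)$. ∎

## 8. Deterministic optimization: proof of (b)

We arrange the comparisons of Corollary 8 into $\log^{O(1)}n$ batches of independent comparisons, with $O(nk^2\log^{O(1)}n)$ total work. Work that involves no comparison depending on $r$ may remain sequential.

The constructions in Lemmas 1 and 3 have $O(\log n)$ levels. Each level consists of sorts, independent binary searches and independent constant-size computations. The slot assignment, the sweeps of Lemma 4 and the sliding windows need only sorted orders.

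Different pivots are independent. Steps 1 and 2 consist of $O(\log n)$ rounds of independent queries and sorts. Step 4 and the completion of the table use only integers.

Only Step 3 must change. For each $e\in\{0,\dots,k\}$ in parallel, find the first $k+1$ points of $F$ with $\min I_q>\alpha_e$. A pruned descent from the pieces does this, keeping the first $k+1$ nodes with $\min I_v>\alpha_e$ in each round. Then compute the deadlines of the $O(k^2)$ points found.

Every marked point $q$ has $d(q)\ge1$ and is found for $e=d(q)-1$. Otherwise $k+1$ earlier points would have deadlines at least $d(q)$. For the set of those points, every term of (4) with index below $d(q)$ is at least $k+1$, so adding $q$ does not change the minimum. They would thus span $q$, and $q$ would not be marked.

Running the greedy scan on the points found therefore produces the same marks, with no further comparisons involving $r$. Treat $B$ in the same way.

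Finally, apply (T2) to this batched procedure, with Corollary 8 as the oracle. Radii outside $[r_0/2,r_0]$ are compared with $r^*$ directly. There are $\log^{O(1)}n$ oracle calls, so the total time is $O(nk^2\log^{O(1)}n)$. ∎
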